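# Scheduling weighted, partially ordered jobs in time O\*(1.95ⁿ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic O\*(1.95ⁿ)-time algorithm for minimizing the total weighted completion time of n precedence-constrained jobs on one machine. To our knowledge, this is the first improvement on the base 2 of the classical dynamic program. For polynomially bounded weights we obtain O\*(1.927ⁿ). Even for unit weights, the best previous base was about 2 − 10⁻¹⁰, and Woeginger's 2004 target of O\*(1.99ⁿ) had not been reached.

## 1. Introduction

An instance of 1|prec|ΣwⱼCⱼ consists of a set V of n jobs, a strict partial order ≺ on V, and integer processing times pⱼ ≥ 0 and weights wⱼ ≥ 0, given in binary. A *schedule* is a linear extension of ≺. We seek a schedule of minimum total weighted completion time

$$\operatorname{cost}(v_1,\dots,v_n)=\sum_{i\le j}p_{v_i}w_{v_j}.$$

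The notation O\* hides factors polynomial in the input length.

### Previous results

The problem is NP-hard even for unit weights [11]. Dynamic programming over subsets solves it in time O\*(2ⁿ) [7], and we know of no earlier algorithm with a smaller base for general weights.

For unit weights, Woeginger [14] asked for an O\*(1.99ⁿ) algorithm. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk [2] answered the qualitative version of this question with an O\*((2−ε)ⁿ) algorithm, where ε is of order 10⁻¹⁰. Their proof uses the fact that, with unit weights, a job's contribution depends only on its position. This fails for general weights.

For the related problem of counting linear extensions, Kozma [9] obtained O(1.8172ⁿ) for two-dimensional posets, and Oka [12] obtained O\*(1.791ⁿ) for all posets. Both treat elements with the same constraints as interchangeable, which jobs with different lengths and weights are not.

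The recently announced refutations of the Exponential Time Hypothesis give subexponential algorithms for several other problems (see [8]). We know of no such consequence for this problem, and we do not use those results.

### New results

**Theorem 1.** 1|prec|ΣwⱼCⱼ can be solved deterministically in time O\*(1.95ⁿ).

**Theorem 2.** If all weights, or all processing times, are bounded by a polynomial in n, then time O\*(1.927ⁿ) suffices. In particular, this holds for 1|prec|ΣCⱼ.

Thus Woeginger's question has a positive answer as posed, even with arbitrary weights. Section 8 extends Theorem 1 to sequential testing and discounted completion times. All our algorithms use exponential space.

### Method and credit

We build on Kozma's approach [9]. Take a maximum matching in the comparability graph. If it is large, there are few down-sets, as already observed in [2, 10]. If it is small, the unmatched elements form a large antichain. Kozma compresses this antichain into few chains according to neighborhoods, using a *canonical* matching in which each edge contributes only one neighborhood.

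We order each such neighborhood by the ratio wⱼ/pⱼ and guess one threshold in it. The thresholds do not reveal on which side of a given cut a job runs. They do reveal which block it occupies *if* it runs on the left, and which block *if* it runs on the right. If these pairs of alternatives are sufficiently nested, we build the schedule from the cut outwards. If many of them cross, we find two large groups of jobs that interact only through a 2×2 determinant, and optimize over both by geometric search.

The threshold encoding is related to the core lemma of [2] and the multiplicity lemma of [12]. A four-block decomposition with two non-interacting groups appears in [2]. Dhar et al. [3] use the same geometric data structure for parallel-machine scheduling.

## 2. Preliminaries

We may assume that all pⱼ > 0. Indeed, replace pⱼ by Npⱼ + 1, where N = n·w(V) + 1. This multiplies each cost by N and adds a nonnegative number less than N, so an optimum of the new instance is optimal for the old one.

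For a set or sequence α, write p(α) and w(α) for its total processing time and weight. For nonempty α, let ρ(α) = w(α)/p(α). For disjoint nonempty sequences,

$$\operatorname{cost}(\alpha\beta)=\operatorname{cost}(\alpha)+\operatorname{cost}(\beta)+p(\alpha)w(\beta),\tag{1}$$

$$\operatorname{cost}(\alpha\beta)-\operatorname{cost}(\beta\alpha)=p(\alpha)p(\beta)\bigl(\rho(\beta)-\rho(\alpha)\bigr).\tag{2}$$

The difference in (2) is the same when αβ occurs inside a longer sequence.

Number the jobs 1, …, n so that ρ(1) ≥ … ≥ ρ(n). The symbol < between jobs refers to this numbering. Let σ\* be the lexicographically first optimal schedule. An *interval* is a set of jobs that are consecutive in σ\*.

The following is a form of Smith's exchange argument [13].

**Lemma 3.** Suppose that σ\* contains the consecutive subsequence iβj, where β may be empty. If i and j are incomparable with each other and with every job of β, then i < j.

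*Proof.* Suppose i > j, so that ρ(i) ≤ ρ(j). If β is nonempty, both βij and ijβ are feasible replacements, and (2) gives ρ(i) ≥ ρ(β) ≥ ρ(j). If β is empty, (2) gives ρ(i) ≥ ρ(j). In either case all these ratios are equal. The exchanges iβj → βij → βji → jβi therefore preserve cost and feasibility. They produce a lexicographically smaller optimum, a contradiction. ∎

For I ⊆ V, let opt(I) be the optimum of the instance induced on I. Given a family 𝓕 of subsets of V containing ∅, set D(∅) = 0. For nonempty I ∈ 𝓕, let D(I) be the minimum of the following values, over v ∈ I with I − v ∈ 𝓕:

- D(I − v) + wᵥ p(I), if v is ≺-maximal in I;
- D(I − v) + pᵥ w(I), if v is ≺-minimal in I.

An empty minimum is ∞. We call this *the dynamic program on 𝓕*. Given a list of 𝓕, it takes time O\*(|𝓕|).

**Lemma 4.** Every finite D(I) is the cost of a feasible ordering of I, which can be recovered by backtracking. Moreover:

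(a) If 𝓕 contains a chain of intervals of sizes 0, 1, …, n, then D(V) = opt(V).

(b) If 𝓕 is closed under deleting a maximal element, or closed under deleting a minimal element, then D = opt on 𝓕.

*Proof.* By (1), the two transitions give the cost of appending and of prepending v, and both preserve feasibility. For (a), following the chain builds σ\*. For (b), use induction, deleting the last (respectively first) job of an optimal ordering of I. ∎

We use one geometric result, due to Guibas, Stolfi and Clarkson [6], in the form stated in [3].

**Fact 5.** A set of N points in ℤ³ can be preprocessed with O(N log N) arithmetic operations so that, for any query vector, the minimum inner product with a point of the set can be computed with O(log N) operations.

All numbers in our application have polynomial bit length.

## 3. Canonical matchings and frames

Let M be a maximum matching of the comparability graph. The set A of unmatched jobs is an antichain. We write each edge of M as e = xy with x ≺ y, and let Nₑ be the set of jobs in A comparable with x or y.

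**Lemma 6** (after Kozma [9]). In polynomial time we can choose M and label each edge *lower* or *upper* so that the following hold.

- If e = xy is lower, neither endpoint has a predecessor in A. The set of successors of x in A is Nₑ, and that of y is Nₑ or ∅.
- If e = xy is upper, neither endpoint has a successor in A. The set of predecessors of y in A is Nₑ, and that of x is Nₑ or ∅.

*Proof.* While there are xy ∈ M and a ∈ A with x ≺ a ≺ y, replace xy by ay. This increases the sum of the ranks of the matched jobs in a fixed linear extension, so it happens O(n²) times.

Now consider an edge xy. If y has no neighbor in A, then by transitivity x has no predecessor in A, and we label the edge lower. Otherwise, if x has no neighbor in A, we symmetrically label it upper.

If both have neighbors in A, they have the same unique neighbor a, since otherwise M could be augmented. Then y ≺ a or a ≺ x, and we label the edge lower or upper, respectively. ∎

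Assign every matched job to L or R so that each edge xy is in state LL, LR or RR. Then put a job of A into L if it has a successor in L, into R if it has a predecessor in R, and into F if neither holds. If the result is a partition (L, F, R) of V in which L is a down-set and R is an up-set, we call it a *frame*. All frames can be listed in time $O^*(3^{n/2})$.

In a frame, F is an antichain whose predecessors all lie in L and whose successors all lie in R. A set S *belongs to* the frame if L ⊆ S ⊆ L ∪ F. Every down-set S belongs to a frame, namely the one obtained by assigning to L exactly the matched jobs of S.

Fix a frame for Sections 4 and 5, and put f = |F|.

A *split* is a pair of partitions L = L₁ ⊔ L₂ and R = R₃ ⊔ R₄ such that, for each xy ∈ M, the index of the part containing x is at most that of the part containing y. The number of splits is

$$Q=2^{|A\setminus F|}\prod_{e\in M}q_e,$$

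where qₑ = 4 in state LR and qₑ = 3 in the other two states. We also define

$$z=\frac{31}{32},\qquad \kappa(\delta)=\sum_{i=0}^{\delta}z^i,\qquad Z_e=N_e\cap F,\qquad H=\prod_{e\in M}\kappa(|Z_e|).$$

## 4. Threshold sets

An *initial segment* of a set of jobs consists of some number of its smallest jobs under <. A *final segment* consists of some number of its largest jobs. Segments may be empty.

Let 𝒳 be the family of all unions of final segments of F and of the sets Zₑ with e lower. Let 𝒴 be the family of all unions of initial segments of F and of the sets Zₑ with e upper.

**Lemma 7.** The pairs (X, Y) ∈ 𝒳 × 𝒴 with |X| = s and |Y| = t can be listed in time $O^*(Hz^{-s-t})$.

*Proof.* Let U₀ = F, and let U₁, …, Uₕ be the sets Zₑ with e lower. Write X = T₀ ∪ … ∪ Tₕ, where Tᵣ is a final segment of Uᵣ. Let kᵣ be the number of jobs of Tᵣ outside T₀ ∪ … ∪ Tᵣ₋₁. These are the kᵣ largest jobs of Uᵣ outside that union. Hence X can be decoded from (k₀, …, kₕ).

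We have 0 ≤ kᵣ ≤ |Uᵣ| and Σkᵣ = s. Vectors satisfying these conditions can be listed with polynomial delay. Each contributes $z^s$ to the expansion of $\prod_r\kappa(|U_r|)$, so there are at most

$$z^{-s}(f+1)\prod_{e\text{ lower}}\kappa(|Z_e|)$$

of them. Apply the same argument to Y and multiply. ∎

**Lemma 8.** Suppose that a prefix S of σ\* belongs to the frame. There are chains

$$\varnothing=X_0\subset\dots\subset X_f=F\ \text{ in }\mathcal X,\qquad \varnothing=Y_0\subset\dots\subset Y_f=F\ \text{ in }\mathcal Y,$$

each growing by one job per step, with the following property. In the order of σ\*, each Xₛ ∩ S is a suffix of F ∩ S, and each Yₜ ∖ S is a prefix of F ∖ S.

*Proof.* For j ∈ F, let r(j) be the position in σ\* of its last predecessor, or 0 if it has none. Define a partial order on F by

$$j\lhd k\iff j<k\ \text{ and }\ r(j)\le r(k).$$

We claim that σ\* respects ◁ on F ∩ S. Suppose that j ◁ k, both lie in S, and k runs before j. All predecessors of j and k have positions at most r(k), so they run before k. All their successors lie in R, so they run after j. Lemma 3 now gives k < j, a contradiction.

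The union of ◁ with the order of σ\* on F ∩ S is therefore acyclic: by transitivity of ◁, a cycle could be shortened to one inside F ∩ S. Extend this union to a linear order of F, and let Xₛ consist of its last s jobs. Then Xₛ ∩ S is a suffix as required, and Xₛ is an up-set of ◁.

To see that Xₛ ∈ 𝒳, take j ∈ Xₛ. If j has no predecessor, every k ∈ F with k > j lies in Xₛ. Otherwise, let v be the last predecessor of j. This job is matched. By Lemma 6, its edge e is lower and its successors in F are exactly Zₑ. Every k ∈ Zₑ thus satisfies r(k) ≥ r(j), so every k ∈ Zₑ with k > j lies in Xₛ. In both cases j lies in a permitted final segment contained in Xₛ.

For the second chain, let d(j) be the position of the first successor of j, or n + 1 if it has none. Define j ◁′ k if j < k and d(j) ≤ d(k). Suppose that j ◁′ k, both lie outside S, and k runs before j. Their predecessors lie in S, and their successors have positions at least d(j). Lemma 3 again gives a contradiction.

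As before, extend ◁′ and the order of σ\* on F ∖ S to a linear order of F. Let Yₜ consist of its first t jobs. If k ∈ Yₜ has no successor, all smaller jobs of F lie in Yₜ. Otherwise its first successor lies on an upper edge e with k ∈ Zₑ, and all smaller jobs of Zₑ lie in Yₜ. Hence Yₜ ∈ 𝒴. ∎

Put m = |S|. By Lemma 8, we can choose positions

$$0\le \ell_f\le\dots\le \ell_0=m=h_0\le\dots\le h_f\le n$$

such that the jobs of F in positions (ℓₛ, m] are exactly Xₛ ∩ S, and those in (m, hₜ] are exactly Yₜ ∖ S.

Cutting σ\* after any positions ℓ ≤ m ≤ h gives four blocks B₁, …, B₄ and induces a split. For ℓ = ℓₛ and h = hₜ, the sets X = Xₛ and Y = Yₜ leave each job of F only two possible blocks:

| Jobs | Possible blocks |
|---|---|
| X ∩ Y | B₂ or B₃ |
| F ∖ (X ∪ Y) | B₁ or B₄ |
| Y ∖ X | B₁ or B₃ |
| X ∖ Y | B₂ or B₄ |

## 5. Solving one frame

Let $\theta_1=2^{2/3}z^{-4/3}$.

**Proposition 9.** Given a frame, in time $O^*(QH\theta_1^f)$ we can output a schedule or report failure. If some prefix of σ\* belongs to the frame, the output is an optimal schedule.

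*Proof.* We run two procedures and keep the better result. Both produce only feasible schedules. For the correctness claims, assume that a prefix S belongs to the frame and take the chains of Lemma 8. The procedures do not need to know S or these chains.

**The nested procedure.** Run the dynamic program on the family of all sets

$$L_2\cup R_3\cup K\cup K',$$

where:

- L₂ and R₃ come from a split;
- X ∩ Y ⊆ K ⊆ X ∪ Y for some (X, Y) ∈ 𝒳 × 𝒴 with |X| = |Y| and |X ∖ Y| ≤ f/3;
- K′ ⊆ F and |K′| ≤ 1.

If |X| = |Y| = t, there are at most $4^{\min(f/3,\,f-t)}$ choices of K. Since 1/2 < z < 1, the expression

$$z^{-2t}\,4^{\min(f/3,\,f-t)}$$

is maximized at t = 2f/3, where it equals $\theta_1^f$. Lemma 7 gives the claimed running time.

*This procedure finds an optimum if |Xₜ ∖ Yₜ| ≤ f/3 for all t.* Let Iₜ be the interval in positions (ℓₜ, hₜ]. The set Kₜ = Iₜ ∩ F equals (Xₜ ∩ S) ∪ (Yₜ ∖ S), so it is a permitted choice of K. Also |Kₜ₊₁ ∖ Kₜ| ≤ 2 and $K_f=F$.

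Refine $\varnothing=I_0\subseteq\dots\subseteq I_f\subseteq V$ by moving one endpoint one position at a time. Each resulting interval meets F in some Kₜ plus at most one job. Its other jobs form L₂ ∪ R₃ for a split. So all these intervals are in the family, and Lemma 4(a) applies.

**The crossing procedure.** Consider every (X, Y) ∈ 𝒳 × 𝒴 with

$$|X|=|Y|=t\qquad\text{and}\qquad b:=|X\setminus Y|=|Y\setminus X|>f/3.$$

Then f/3 < t < 2f/3, so these pairs can be listed in time $O^*(Hz^{-4f/3})$. For each pair we find, in time $O^*(Q2^{2f/3})$, the best schedule whose four blocks obey the table above and induce a split.

First compute opt on the following four families, where the split varies:

$$\{L_1\cup K:K\subseteq F\setminus X\},\qquad \{L_2\cup K:K\subseteq X\},$$

$$\{R_3\cup K:K\subseteq Y\},\qquad \{R_4\cup K:K\subseteq F\setminus Y\}.$$

Each has at most $Q2^{2f/3}$ members. The possible sets L₁ are exactly the subsets of L that contain x whenever they contain y, for every matching edge xy inside L. So the first family is closed under deleting a maximal element, and likewise the third. Dually, the second and fourth are closed under deleting a minimal element. Lemma 4(b) therefore supplies all the values.

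Next enumerate a split and the blocks of all jobs of F outside X △ Y. There are $Q2^{f-2b}$ choices. Fix one. It remains to choose

- an assignment ξ of Y ∖ X to blocks 1 and 3, which determines B₁ and B₃;
- an assignment η of X ∖ Y to blocks 2 and 4, which determines B₂ and B₄.

Each has $2^b$ possibilities. A partition into blocks is feasible exactly when no job lies in a later block than one of its successors. Discard every ξ and every η that violates this condition together with the jobs already assigned. Since F is an antichain, every pair of surviving assignments is feasible.

Write Pᵢ = p(Bᵢ), Wᵢ = w(Bᵢ) and oᵢ = opt(Bᵢ). By (1), the best schedule with these blocks costs

$$\begin{aligned}
\sum_i o_i+\sum_{i<j}P_iW_j={}&(P_1+P_3)(W_2+W_4)\\
&+(o_1+o_3+P_1W_3)+(o_2+o_4+P_2W_4)\\
&+P_2W_3-P_3W_2 .
\end{aligned}\tag{3}$$

The first product is constant, because B₁ ∪ B₃ and B₂ ∪ B₄ are fixed. The next two brackets depend only on ξ and only on η, respectively.

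For each surviving ξ, store the point

$$(W_3,\ P_3,\ o_1+o_3+P_1W_3)$$

in the structure of Fact 5. For each surviving η, query (P₂, −W₂, 1) and add the terms of (3) that do not depend on ξ. This finds the best η, and one scan then finds its best partner ξ. The time is $O^*(2^b)$. Over all the enumerated choices it is $O^*(Q2^{f-b})\le O^*(Q2^{2f/3})$, as required.

*This procedure finds an optimum if |Xₜ ∖ Yₜ| > f/3 for some t.* In that case the partition obtained by cutting σ\* after ℓₜ, m and hₜ is among those considered.

One of the two conditions always holds. ∎

## 6. Summing over frames

For a constant θ, put $T=QH\theta^f$. Call a frame *light* if $2^f\le T$, and *heavy* otherwise. In our applications θ⁶ is rational, so this can be tested exactly.

The algorithm for Theorem 1 uses θ = θ₁:

1. Run the dynamic program on the family consisting of ∅ and all sets that belong to light frames.
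2. Apply Proposition 9 to every heavy frame.
3. Return the best schedule found.

Every prefix of σ\* belongs to a frame. If all prefixes belong to light frames, step 1 finds an optimum by Lemma 4(a). Otherwise step 2 does. The running time is

$$O^*\Bigl(3^{n/2}+\sum_{\text{frames}}\min(2^f,T)\Bigr).$$

**Lemma 10.** Let 0 < λ < 1, $c\ge2^\lambda$ and $\mu=2^\lambda/c$. Suppose that $2^{1-\lambda}\theta^\lambda\le c$ and that, for all integers δ ≥ 0,

$$\Phi(\delta):=(3^\lambda+4^\lambda)\,\kappa(\delta)^\lambda+3^\lambda\mu^\delta\le c^2 .$$

Then $\sum_{\text{frames}}\min(2^f,T)\le c^n$.

*Proof.* For each frame,

$$\min(2^f,T)\le 2^{(1-\lambda)f}\,T^\lambda\le c^{|A|}\,\mu^{|A\setminus F|}\prod_{e\in M}\bigl(q_e\,\kappa(|Z_e|)\bigr)^\lambda.\tag{4}$$

Call an edge *blocking* if it is lower and in state RR, or upper and in state LL. By Lemma 6, a blocking edge e has Nₑ ∩ F = ∅.

Order the edges of M as e₁, …, eₖ. Let νᵢ count the jobs of $N_{e_i}$ that lie in no $N_{e_j}$ with j < i and eⱼ blocking. This number depends only on the states of e₁, …, eᵢ₋₁. We have

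$$|Z_{e_i}|\le\nu_i,\qquad |A\setminus F|\ge\sum_{e_i\text{ blocking}}\nu_i .$$

Since μ ≤ 1 and κ(0) = 1, the right side of (4) is at most $c^{|A|}\prod_i\varphi_i$, where

$$\varphi_i=\begin{cases}3^\lambda\mu^{\nu_i}&\text{if }e_i\text{ is blocking},\\ \bigl(q_{e_i}\kappa(\nu_i)\bigr)^\lambda&\text{otherwise.}\end{cases}$$

Fix the states of the edges before eᵢ. One state of eᵢ is blocking, and the other two have q = 3 and q = 4. The three values of φᵢ thus sum to Φ(νᵢ) ≤ c². Summing successively over the states of eₖ, eₖ₋₁, …, e₁ bounds the total by $c^{|A|+2k}=c^n$. ∎

It remains to check the hypotheses, using κ(δ) ≤ min(δ + 1, 32). The last column below is for Section 7, where $\theta_2=2^{1/2}z^{-3/2}$. All entries below the row for c² are upper bounds.

| | θ = θ₁ | θ = θ₂ |
|---|---|---|
| λ | 0.135 | 0.125 |
| c | 1.95 | 1.927 |
| c² | 3.8025 | 3.713329 |
| $2^{1-\lambda}\theta^\lambda$ | 1.9497 | 1.9267 |
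| $3^\lambda$ | 1.160 | 1.148 |
| $4^\lambda$ | 1.206 | 1.190 |
| $7^\lambda$ | 1.301 | 1.276 |
| $32^\lambda$ | 1.597 | 1.543 |
| μ | 0.564 | 0.566 |
| Φ(0) | 3.53 | 3.49 |
| Φ(δ) for 1 ≤ δ ≤ 6, using κ ≤ 7 and $\mu^\delta\le\mu$ | 3.74 | 3.64 |
| Φ(δ) for δ ≥ 7, using κ ≤ 32 and $\mu^\delta\le\mu^7$ | 3.80 | 3.63 |

The column for θ₁ proves Theorem 1. ∎

## 7. Polynomially bounded weights

Reversing the order and exchanging p with w preserves costs. Doing this, if necessary, before the perturbation of Section 2, we may assume that Ω = w(V) is polynomially bounded.

We prove Proposition 9 with θ₂ in place of θ₁. Section 6 then gives Theorem 2.

For the chains of Lemma 8, put g(s, t) = |Xₛ △ Yₜ|.

**Lemma 11.** At least one of the following exists in the grid {0, …, f}².

(a) A sequence from (0, 0) to (f, f) on which g ≤ f/2, where each step increases each coordinate by 0 or 1.

(b) A sequence from (f, 0) to (0, f) on which g ≥ f/2, where each step decreases s by 0 or 1 and increases t by 0 or 1.

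*Proof.* The case f = 0 is trivial. Otherwise triangulate the grid by adding a diagonal to each cell. Color a point red if g ≤ f/2 and blue otherwise. The function g is monotone along each side of the grid, with corner values 0, f, 0, f. So the boundary consists of four arcs of alternating colors.

The Hex theorem (see [5]) says that in a two-colored triangulated disc with such a boundary, two opposite arcs are joined by a path of their color. Hence there is a red path from (0, 0) to (f, f), or a blue path from (f, 0) to (0, f).

We make a red path monotone by uncrossing, as in Bienstock and Seymour [1]. The function g(s, t) = s + t − 2|Xₛ ∩ Yₜ| is submodular:

$$g(u\wedge v)+g(u\vee v)\le g(u)+g(v),$$

where ∧ and ∨ are the coordinatewise minimum and maximum.

Call a red sequence u₀ = (0, 0), …, uₖ = (f, f) *admissible* if uᵣ₊₁ ≤ uᵣ + (1, 1) for every r. The red path is admissible. Among admissible sequences of the same length, minimize Σg(uᵣ), and then the sum of all coordinates.

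Suppose that uᵣ ≰ uᵣ₊₁. Then neither point is an end of the sequence. If g(uᵣ ∧ uᵣ₊₁) ≤ g(uᵣ), replace uᵣ by uᵣ ∧ uᵣ₊₁. Otherwise submodularity gives g(uᵣ ∨ uᵣ₊₁) < g(uᵣ₊₁), and we replace uᵣ₊₁ by uᵣ ∨ uᵣ₊₁. Either replacement preserves admissibility and contradicts minimality. This gives (a).

For a blue path, apply the same uncrossing to the chain $X'_s=F\setminus X_{f-s}$. It satisfies |X′ₛ △ Yₜ| = f − g(f − s, t), so we obtain (b). ∎

Again we run one procedure for each case. For (X, Y) ∈ 𝒳 × 𝒴, write τ = |X| + |Y| and note that |X △ Y| ≤ 2f − τ.

**Case (a).** Run the nested procedure with all pairs satisfying |X △ Y| ≤ f/2, now allowing |X| ≠ |Y|. Since

$$z^{-\tau}\,2^{\min(f/2,\,2f-\tau)}\le\theta_2^f,$$

this takes time $O^*(QH\theta_2^f)$. The correctness proof is unchanged, using the intervals (ℓₛ, hₜ] along sequence (a).

**Case (b).** Let 𝒢 consist of all sets L₁ ∪ R₃ ∪ K ∪ K′, where L₁ and R₃ come from a split, K′ ⊆ F has at most one job, and

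$$Y\setminus X\subseteq K\subseteq(F\setminus X)\cup Y$$

for some pair with |X △ Y| ≥ f/2. Such a pair has τ ≤ 3f/2 and allows $2^{f-|X\triangle Y|}\le2^{f/2}$ sets K. So 𝒢 can be listed in time $O^*(QH\theta_2^f)$.

We build a left and a right sequence simultaneously and concatenate them at the end. Try every value ω ∈ {0, …, Ω} for the final weight of the left sequence. A state (J, u) records the set J ∈ 𝒢 of placed jobs and the current weight u of the left sequence. For v ∉ J with J + v ∈ 𝒢, allow these transitions:

- If v ∈ L ∪ F and all its predecessors lie in J, append v to the left sequence. The charge is pᵥ(Ω − u).
- If v ∈ F ∪ R and all its predecessors outside L lie in J, append v to the right sequence. The charge is pᵥ(Ω − ω − w(J) + u).

Compute a cheapest path from (∅, 0) to (V, ω) in this acyclic graph. Over all ω, this takes time O\*(|𝒢|).

Every such path gives a feasible schedule. All jobs of L go left. The predecessors of a left job lie in L and were placed earlier. Each predecessor of a right job either lies in L or was placed earlier. Moreover, the charge for v is pᵥ times the total weight of v and the jobs after it in the concatenation. So the total charge is the cost of the schedule.

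It remains to show that σ\* gives such a path. For ℓ ≤ m ≤ h, let J(ℓ, h) be the set of jobs in positions (0, ℓ] ∪ (m, h]. Start at (ℓ, h) = (0, m), pass through the pairs (ℓₛ, hₜ) along sequence (b), and finish at (m, n), increasing one coordinate by one at a time. We have

$$J(\ell_s,h_t)\cap F=\bigl((F\setminus X_s)\cap S\bigr)\cup(Y_t\setminus S).$$

These sets are permitted choices of K, and they grow from ∅ to F by at most two jobs per step. Thus every intermediate set J(ℓ, h) lies in 𝒢, and σ\* gives a path for ω = w(S).

This proves Theorem 2. ∎

## 8. Sequential testing and discounted costs

In least-cost sequential testing [4], test j costs γⱼ and passes independently with probability πⱼ. Testing stops at the first failure. The expected cost of an order is

$$\operatorname{cost}(v_1,\dots,v_n)=\sum_i\gamma_{v_i}\prod_{h<i}\pi_{v_h}.\tag{5}$$

**Theorem 12.** For arbitrary rational γⱼ and rational πⱼ ∈ (0, 1), the objective (5) can be minimized over the linear extensions of a poset in time O\*(1.95ⁿ).

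*Proof.* The proof of Theorem 1 uses the objective only in Lemma 3, Lemma 4 and equation (3). Write π(α) for the product of the πⱼ over α. Now cost(αβ) = cost(α) + π(α)·cost(β).

For Lemma 3, define ρ(α) = −cost(α)/(1 − π(α)). Then

$$\operatorname{cost}(\alpha\beta)-\operatorname{cost}(\beta\alpha)=(1-\pi(\alpha))(1-\pi(\beta))\bigl(\rho(\beta)-\rho(\alpha)\bigr).$$

Inside a longer sequence this difference is multiplied by a positive number, so the same proof applies.

For Lemma 4, use D(I − v) + π(I − v)γᵥ for appending and γᵥ + πᵥD(I − v) for prepending. Both are increasing in D(I − v), so the lemma still holds.

Finally, write Πᵢ = π(Bᵢ). In place of (3), the cost of four optimally ordered blocks is

$$\bigl\langle(\Pi_1,\ \Pi_1o_3,\ o_1),\ (o_2,\ \Pi_2,\ 1)\bigr\rangle+(\Pi_1\Pi_3)\,\Pi_2o_4 .$$

The first vector depends only on ξ. Since Π₁Π₃ is fixed, the second vector and the last term depend only on η. Fact 5 applies after clearing a common denominator of polynomial bit length. ∎

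Taking γⱼ = −wⱼπⱼ gives the same bound for total weighted discounted completion time, $\sum_jw_j(1-e^{-rC_j})$, when the discount factors $\pi_j=e^{-rp_j}\in(0,1)$ are given as rationals.

## References

1. D. Bienstock and P. Seymour. Monotonicity in graph searching. *J. Algorithms* 12 (1991).
2. M. Cygan, M. Pilipczuk, M. Pilipczuk and J. O. Wojtaszczyk. Scheduling partially ordered jobs faster than 2ⁿ. *Algorithmica* 68 (2014), 692–714. arXiv:1108.0810.
3. A. Dhar, A. Dürr, A. Ghazy, J. Greilhuber and K. Węgrzycki. Faster exponential algorithms for multi-machine scheduling problems. *ESA 2026*. arXiv:2608.12224.
4. M. R. Garey. Optimal task sequencing with precedence constraints. *Discrete Math.* 4 (1973).
5. D. Gale. The game of Hex and the Brouwer fixed-point theorem. *Amer. Math. Monthly* 86 (1979).
6. L. J. Guibas, J. Stolfi and K. L. Clarkson. Solving related two- and three-dimensional linear programming problems in logarithmic time. *Theoret. Comput. Sci.* 49 (1987).
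7. M. Held and R. M. Karp. A dynamic programming approach to sequencing problems. *J. SIAM* 10 (1962).
8. T. Koana, S. Kumabe and J. Nederlof. Subexponential-time algorithms for k-Set Cover and Hamiltonicity via containers. arXiv:2612.05927 (2026).
9. L. Kozma. Exact exponential algorithms for two poset problems. *SWAT 2020*; updated arXiv version.
10. D. Kratsch and S. Kratsch. The jump number problem: exact and parameterized. *IPEC 2013*.
11. J. K. Lenstra and A. H. G. Rinnooy Kan. Complexity of scheduling under precedence constraints. *Oper. Res.* 26 (1978), 22–35.
12. K. Oka. Counting linear extensions faster than 2ⁿ. arXiv:2608.19505 (2026).
13. W. E. Smith. Various optimizers for single-stage production. *Naval Res. Logist. Quart.* 3 (1956).
14. G. J. Woeginger. Space and time complexity of exact algorithms: some open problems. *IWPEC 2004*. See also: Open problems around exact algorithms, *Discrete Appl. Math.* 156 (2008).
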